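\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\newtheorem{fact}[te]{Fact}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ty}{\mathfrak t}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\title{Torsion-generated models of the theory of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andr\'e and Paolini conjectured that a group which is generated by finitely many torsion elements and is elementarily equivalent to a Coxeter group $W$ must be a Coxeter group. They proved this when each irreducible component of $W$ is finite, affine or hyperbolic. We prove the conjecture for all Coxeter groups of finite rank. We deduce that the theory of $W$ has only finitely many such models, and exactly one when $W$ is even, for instance right-angled.
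\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Coxeter system $(W,S)$ is a group $W$ with a finite generating set $S$ of involutions, subject only to relations $(st)^{m(s,t)}=1$. The first-order theory of $W$ can have finitely generated models that are not Coxeter groups. For example, Sela \cite{Sel} showed that the free product $W_3$ of three groups of order two is elementarily equivalent to $W_3\ast\Z$. Here the second group is not generated by its torsion elements, and one may ask whether this is the only obstruction.

Following Andr\'e and Paolini \cite{AP}, call a group \emph{finitely torsion-generated} if it has a finite generating set made of elements of finite order. They proved that such a group is a Coxeter group if it is elementarily equivalent to a Coxeter group whose irreducible components are finite, affine or hyperbolic \cite[Theorem 1.1]{AP}. Their proof combines the shortening argument for hyperbolic groups with the rigidity of affine groups \cite{PS} and a study of direct products based on \cite{MPS}. They conjectured that the hypothesis on the components is superfluous \cite[Conjecture 1.3]{AP}. To our knowledge this was open even for right-angled groups. Our main result is the full conjecture.

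\begin{te}\label{main}
Let $W$ be any Coxeter group of finite rank. Every finitely torsion-generated group $G$ elementarily equivalent to $W$ is a Coxeter group.
\end{te}

A general Coxeter group is not hyperbolic relative to any useful family of subgroups, so the usual shortening argument is not available. We study instead the quotients of $G$ that are Coxeter groups, and show that a suitably chosen shortest one is $G$ itself. There are three ingredients.
\begin{enumerate}[(A)]
\item From a sequence of quotients of growing size we extract an action on a tree. It is made from the walls of a \emph{minimal} parabolic subgroup carrying a positive proportion of the size.
\item Some shortening moves do not come from automorphisms of $G$. We perform them inside a larger Coxeter group, in such a way that no relation is created.
\item The other moves come from automorphisms. We control them with one JSJ decomposition for each type of centralizer. Torsion-generation forces the surfaces in these decompositions to be planar, and this makes their mapping class groups definable.
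\end{enumerate}

The next two results were proved in \cite[Theorems 1.2 and 1.8]{AP} for hyperbolic $W$. As in \cite{AP}, we call $W$ \emph{first-order torsion-rigid} if it is the only finitely torsion-generated model of its theory.

\begin{te}\label{finite}
For every Coxeter group $W$, there are only finitely many isomorphism classes of finitely torsion-generated groups elementarily equivalent to $W$.
\end{te}

\begin{te}\label{even}
Even Coxeter groups, and in particular right-angled Coxeter groups, are first-order torsion-rigid.
\end{te}

Theorem \ref{even} also extends \cite[Theorem 1.11]{AP}, where both groups are assumed to be even Coxeter groups. In the hyperbolic case, \cite{AP} only needs the $\forall\exists$-theory. We use the whole theory, and we make no claim about $\forall\exists$-equivalence.

Several ideas are borrowed. The appeal to reflection subgroups and the role of planar surfaces come from \cite{AP}, and Lemma \ref{planar} is an analogue of their result on preretractions, a notion due to Perin \cite{Per}. The shortening argument is that of Rips and Sela \cite{RS94}. The construction of surfaces in Proposition \ref{jsj} follows \cite{RS97,DS,FP,GL}. Extracting real trees from limits of wall spaces and shortening along them was done for special groups by Fioravanti \cite{Fio}.

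\medskip\noindent\textbf{Notation:} $\ad(g)$ is conjugation by $g$, and $C(X)$, $N(X)$ are the centralizer and normalizer in the ambient Coxeter group. A morphism is \emph{inner on $X$} if it agrees with some $\ad(g)$ on $X$. Actions on simplicial trees have no inversions and finite quotient graphs.

\section{Coxeter groups}

\subsection{Walls and parabolic subgroups}
Let $(W,S)$ be a Coxeter system. Its elements are also called \emph{chambers}, and we identify a reflection with its wall in the Davis complex \cite{Dav}. The word distance $d(x,y)$ is the cardinality of the set $\cW(x,y)$ of walls separating $x$ from $y$. Two distinct walls \emph{cross} if the four intersections of their half-spaces are non-empty; equivalently, the two reflections generate a finite group. A \emph{chain} is the set of walls of a nested sequence of half-spaces. A \emph{flat} is an irreducible affine parabolic subgroup of rank at least $3$.

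\begin{fact}[\cite{Deo89,Dye}]\label{refl}
Let $R\le W$ be generated by $k$ reflections and let $x$ be a chamber. Then $R$ has a Coxeter generating set of at most $k$ reflections for which the length of $g$ is the number of walls of $R$ in $\cW(x,gx)$. Every reflection in $R$ is conjugate in $R$ to one of the $k$ given ones.
\end{fact}

By induction on length, the intersection of $R$ with a parabolic subgroup is generated by reflections. Hence, \emph{if $R$ contains an element of a parabolic subgroup $P\times P'$ with $P,P'$ parabolic, then it contains both coordinates.}

\begin{fact}[\cite{Deo82}, {\cite[Sections 2, 3 and Corollary 6.3.10]{Kra}}, {\cite[Lemmas 2.1, 2.2]{CM}}]\label{par}\
\begin{enumerate}[(1)]
\item Parabolic subgroups are stabilizers of vectors in the dual geometric representation, and are closed under intersection. Every subset $X$ has a parabolic closure $\Pc(X)$, which is finite if $X$ is a finite group.
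\item If $Q$ is parabolic, then $Q\,C(Q)$ has finite index in $N(Q)$.
\item If $P$ is an infinite irreducible parabolic subgroup, then $P^\perp:=C(P)$ and $N(P)=P\times P^\perp$ are parabolic, and $P^\perp$ contains no conjugate of $P$.
\item If moreover $P$ is not a flat and $\Pc(z)=P$, then $C_P(z)$ is virtually cyclic.
\item An irreducible affine reflection subgroup of rank at least $3$ lies in a flat.
\end{enumerate}
\end{fact}

The following is a consequence of the Grid Lemma of Caprace and Przytycki.

\begin{fact}[{\cite[Lemma 2.8]{CM}}]\label{grid}
There is a constant with the following property. Let $A,B$ be chains longer than this constant, such that each wall of $A$ crosses each wall of $B$. Then either $\Pc(A)=\Pc(B)$ is a flat, or some reflection of $A$ centralizes $\Pc(B)$.
\end{fact}

The group $W$ virtually embeds in a right-angled Artin group \cite{HW}, and these are bi-orderable \cite{DT}. So we can fix a torsion-free normal subgroup $W_0$ of finite index with unique roots. Then $C(y^n)=C(y)$ for $y\in W_0$ and $n\neq0$. Two walls in one $W_0$-orbit do not cross, since the product of their reflections lies in $W_0$. We let $m$ be a multiple of $[W:W_0]$, and we enlarge it when convenient.

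\subsection{Components}
Write $\Pc(g)=P_1\times\dots\times P_r\times F$ with $F$ finite and the $P_i$ infinite and irreducible. The coordinates $g_i\in P_i$ of $g$ are its \emph{components}. By Fact \ref{par}(3), the components of $g^n$ are the $g_i^n$, and an element commuting with $g$ normalizes each $P_i$ and commutes with each $g_i$.

We call $z\in W_0$ \emph{irreducible} if it has exactly one component. We write $P_z$ for the parabolic closure of this component, so that $C(z)=C_{P_z}(z)\times P_z^\perp$. We call $z$ \emph{flat} if $P_z$ is a flat; its component is then a translation. Otherwise $C_{P_z}(z)$ is finite-by-$\Z$. Its torsion subgroup $F_z$ is parabolic, because $z$ normalizes, hence centralizes, $\Pc(F_z)$. In this case we consider the parabolic subgroup
\begin{equation}\label{K}
\mathbf K_z:=F_z\times P_z^\perp=\{x\in C(z)\ :\ C(x^m)\not\subseteq C(z)\}.
\end{equation}
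The equality holds because, for $x\in C(z)$, either $x^m\in P_z^\perp$ or $x^m$ has a component commensurable with $z$ (that is, sharing a non-trivial power with $z$).

\begin{lemma}\label{commuting}
Let $R,R'$ be commuting reflection subgroups, $u\in R$ and $u'\in R'$. No component of $u$ is commensurable with a component of $u'$.
\end{lemma}

\begin{proof}
Otherwise $R$ centralizes $z=u_1^m$ for a component $u_1$ of $u$. Then $u_1$ is a product of reflections of $P_z$ commuting with $z$. If $z$ is not flat, these generate a finite group. If $z$ is flat, they preserve the orthogonal projection to the direction of $z$, which $u_1$ does not.
\end{proof}

\subsection{Ultrapowers}
We fix a non-principal ultrafilter on $\mathbb N$ and write $X^*$ for the ultrapower of $X$. An object is \emph{internal} if it is an ultraproduct, and \emph{standard} if it comes from a constant sequence. Reflections and parabolic subgroups of $W^*$ are understood to be internal. By \L o\'s's theorem, the statements above hold in $W^*$. Chains of parabolic subgroups have bounded length, so every subset of $W^*$ has a parabolic closure. Torsion subgroups of $W^*$ are finite of bounded order.

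\section{Torsion-generated models}

From now on $W$ and $G$ are as in Theorem \ref{main}. Since $G$ is countable, it embeds in $W^*$ as an elementary subgroup. \emph{Definable} will mean definable in $W^*$ with parameters in $G$. Finite definable sets lie in $G$, and a definable set is determined by its intersection with $G$. Definable sets that are conjugate in $W^*$ are conjugate by an element of $G$.

The group $G$ meets each of the finitely many conjugacy classes of involutions of $W^*$, so the set of reflections is definable. A maximal finite subgroup of $G$ is maximal finite in $W^*$, hence parabolic. So $G$ is generated by reflections $r_1,\dots,r_k$, which we choose to represent all conjugacy classes of reflections in $G$. An elementary embedding $G\to W^*$ is \emph{admissible} if it maps each $r_i$ to a reflection. All admissible embeddings determine the same set of reflections of $G$.

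As $G$ is finitely generated and linear, it is Hopfian and equationally Noetherian. Moreover, over any $\mathrm{GL}_n(\R)$ the relations of $G$ are equivalent to finitely many of them. So for every Coxeter group $V$, a morphism $G\to V^*$ is given by a sequence of morphisms $G\to V$, and we regard it as an internal morphism $G^*\to V^*$. Let $G_0$ be the intersection of the kernels of all morphisms $G\to W/W_0$; it is characteristic of finite index. Finally, since $G$ is generated by torsion, \emph{the quotient graph of every $G$-tree is a tree}.

By an irreducible element of $G$ we mean one lying in $G_0$.

\begin{lemma}\label{elem}\
\begin{enumerate}[(1)]
\item An element of $W_0^*$ having a non-trivial standard power in $G$ lies in $G$.
\item For $g\in G$, the components of $g^m$ lie in $G$ (in $G_0$, after enlarging $m$).
\item If $z\in G$ is irreducible and not flat, then $\mathbf K_z$ is definable, $C_G(z)$ has virtually cyclic center, and $K_z:=G\cap\mathbf K_z$ satisfies $C_G(z)/K_z\simeq\Z$.
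\item If $z\in G$ is flat, then $P_z$ is definable, and $G\cap P_z$ is an irreducible affine Coxeter group, generated by reflections, of the same rank as $P_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $y^n\in G$, then $y$ is one of the finitely many $n$-th roots of $y^n$ in the center of $C(y^n)$.

(2) Let $g_i\in P_i$ be the components of $g$, and let $A$ be the center of $C(g^m)$. It contains the $g_i^m$ and lies in the product of the $C_{P_i}(g_i^m)$ and a finite group. For $x\in W^*$ put $A_x=\{a\in A:[a^m,x]=1\}$. Now $x$ commutes with $a^m$ if and only if it commutes with each coordinate of $a^m$. The $i$-th coordinate lies in the lattice $W_0^*\cap C_{P_i}(g_i^m)$, on which the normalizer acts through a finite group. So there are only finitely many sets $A_x$, and each is therefore definable. Hence so is $A^{(i)}=\bigcap_{x\in P_i}A_x$, the group of those $a$ whose $i$-th coordinate has finite order. Finally $g_i^m$ is one of the finitely many $y\in\bigcap_{j\ne i}A^{(j)}$ with $y^{-1}g^m\in A^{(i)}$.

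For (3) and (4), observe that a definable subgroup $B\simeq(\Z^*)^d$ meets $G$ in a copy of $\Z^d$. Indeed $B\cap G$ has $2^d$ classes modulo squares. It is also residually $\Z$, because $G$ is residually $W$ and abelian subgroups of $W$ are finitely generated.

(3) Use \eqref{K}, and apply the observation to the group of $m$-th powers in the center of $C(z)$. By (2), the image of $C_G(z)$ in $C(z)/\mathbf K_z$ is then cyclic.

(4) By Fact \ref{par}(3), $N(P_z)=\{x:[xzx^{-1},z]=1\}$. The reflections of $P_z$ are the reflections of $N(P_z)$ that do not centralize the $N(P_z)$-conjugacy class of $z$. Every element of $P_z$ is a product of boundedly many reflections. So $P_z$ and its lattice are definable. Thus $G\cap P_z$ is generated by reflections and is an extension of the finite Weyl group by $\Z^d$.
\end{proof}

These notions depend only on $G$ and its set of reflections. Indeed $z\in G_0\setminus\{1\}$ is flat if and only if a non-trivial power of it lies in an irreducible affine reflection subgroup of $G$ of rank at least $3$. Otherwise it is irreducible if and only if $C_G(z)$ has virtually cyclic center, and then $K_z$ is given by \eqref{K}. So they are the same for all admissible embeddings, and they are respected by reflection-preserving automorphisms.

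\begin{de}
The \emph{type} of an irreducible $z\in G$ is the $G$-conjugacy class of $G\cap P_z$ if $z$ is flat, and that of $K_z$ otherwise. Fix a type $\ty$, and let $z$ range over the elements of type $\ty$. A \emph{low} group is a finite intersection of groups $K_z$ if $\ty$ is not flat. If $\ty$ is flat, it is a finite intersection of groups $C_G(z)$ involving at least two different flats. A \emph{$\ty$-group} is a low group or a group $C_G(z)$.
\end{de}

There are finitely many types, since $W^*$ has finitely many conjugacy classes of parabolic subgroups.

\begin{lemma}\label{types}
Let $z,z'$ be of type $\ty$.
\begin{enumerate}[(1)]
\item $P_z$ does not centralize $z'$.
\item If $\ty$ is not flat, then $C_G(z)\cap K_{z'}=K_z\cap K_{z'}$. Also $C_G(z)\cap C_G(z')=K_z\cap K_{z'}$, unless $C_G(z)=C_G(z')$.
\item The intersection of two $\ty$-groups is a $\ty$-group, and is low if one of them is. Each low group is $G\cap Q$ for a definable parabolic subgroup $Q$.
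\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $P_z$ lies in $P_{z'}^\perp$, which contains no conjugate of $P_z$. Here we use that $P_z$ and $P_{z'}$ are conjugate in the flat case, and that $\mathbf K_z$ and $\mathbf K_{z'}$ are conjugate otherwise.

(2) An element $x\in C(z)\setminus\mathbf K_z$ has a component commensurable with $z$. So $\Pc(x)\supseteq P_z$, and $x\notin\mathbf K_{z'}$ by (1). If $x\in C(z')$, then it also has a component commensurable with $z'$, and by (1) this is the same component.

(3) The non-flat case follows from (2). If $P_z=P_{z'}$ is a flat, then $C(z)\cap C(z')=C(z^nz')$ for suitable $n$. If $P_z\neq P_{z'}$ are flats, the parabolic subgroup $N(P_z)\cap N(P_{z'})$ has finite projections to $P_z$ and $P_{z'}$. Since the stabilizer of a vector in a finite reflection group is parabolic, so is $C(z)\cap C(z')$.
\end{proof}

In particular, chains of low groups have bounded length, and no low group is conjugate to a proper subgroup of itself.

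\section{Splittings of torsion-generated models}

In this section we fix a type $\ty$. A \emph{$\ty$-tree} is a $G$-tree whose edge groups are $\ty$-groups. It is \emph{low} if they are all low.

\subsection{Low splittings}

\begin{lemma}\label{elliptic}
Low groups are elliptic in all $\ty$-trees. If $\ty$ is flat, so are all $\ty$-groups.
\end{lemma}

\begin{proof}
If $z$ is flat, then $G\cap P_z$ has property (FA), and it fixes no edge by Lemma \ref{types}(1). So its normalizer fixes a vertex. Let $z$ be non-flat, and suppose that $x\in K_z$ is hyperbolic. The reflections of $G$ commuting with $x^m$ fix its axis pointwise, so they all commute with some $z'$ of type $\ty$. The same then holds for the reflections of $W^*$ commuting with $x^m$. These include those of $P_z$, contradicting Lemma \ref{types}(1). So all elements of $K_z$ are elliptic. If $K_z$ had no fixed point, it would be a strictly increasing union of low groups, which is impossible.
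\end{proof}

Let $\cV$ be the direct sum of the dual geometric representation of $W^*$ and its endomorphism algebra. Each $\ty$-group $X$ is the pointwise stabilizer in $G$ of its fixed space $\cV^X$. Call an edge of a $G$-tree \emph{reduced} if its group is proper in both adjacent vertex groups. For a tree of groups decomposing $G$, the Mayer--Vietoris sequence gives
\[\textstyle\sum_e\dim\cV^{G_e}-\sum_v\dim\cV^{G_v}\le\dim H^1(G,\cV)\le k\dim\cV.\]
Choose a root and pair each edge with its endpoint farther from the root. We see that \emph{the number of orbits of reduced edges carrying $\ty$-groups is uniformly bounded}. Give such an orbit the \emph{weight} $3^{\dim\cV^{G_e}}$.

Suppose that a vertex group $G_w$ is not elliptic in a tree $\Delta$, while its incident edge groups are. Then $G_w$ is a non-trivial amalgam $A\ast_XB$ relative to these edge groups, with $X=G_w\cap G_\delta$ for an edge $\delta$ of $\Delta$, and we can refine $w$. Suppose that $X$ is a $\ty$-group. Old edges carrying $A$ or $B$ may cease to be reduced, and collapsing at most two orbits of them repairs this. Their groups properly contain $X$, so \emph{the total weight increases}.

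We fix a low tree $U=U_\ty$, with all edges reduced, of maximal total weight.

\begin{lemma}\label{U}
The vertex groups of $U$ are elliptic in all low trees.
\end{lemma}

\begin{proof}
Otherwise refine as above, using Lemma \ref{elliptic}. The group $G_\delta$ fixes a vertex of $U$, so $X$ is the intersection of $G_\delta$ with the stabilizer of a segment. Hence $X$ is low, and the weight increases.
\end{proof}

\subsection{Surface vertices}

\begin{de}
A vertex $v$ of a $G$-tree is a \emph{surface vertex} (of non-flat type $\ty$) if the following hold.
\begin{enumerate}[(1)]
\item $G_v$ has a normal subgroup $K=K_z$ with $z$ of type $\ty$, called the \emph{fiber}, and $G_v/K=\pi_1O$. Here $O$ is a compact hyperbolic $2$-orbifold without mirrors which contains an essential two-sided simple closed curve.
\item The edges at $v$ correspond bijectively to the \emph{peripheral} subgroups, that is, the preimages of the maximal boundary or cone subgroups, and these are the edge groups.
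\end{enumerate}
The \emph{star} of $v$ is obtained by collapsing the edges not incident to the orbit of $v$. The translates of $v$ are its \emph{central} vertices.
\end{de}

Boundary components and cone points are called \emph{punctures}. Killing the non-central vertex groups of the star kills all torsion, and leaves the fundamental group of the closed surface underlying $O$. So $O$ is a sphere with at least four punctures, and $G_v$ is generated by its peripheral subgroups.

\begin{lemma}\label{curves}
Let $v$ be a surface vertex.
\begin{enumerate}[(1)]
\item The splitting of $G$ dual to an essential simple closed curve of $O$ is a $\ty$-tree.
\item A subgroup elliptic in all these splittings fixes a non-central vertex of the star of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c\in G_v$ represent the curve. By Fact \ref{par}(2) and definability of the fiber, a power of $c$ is equal modulo $K$ to an element $z\in G_0$ centralizing $K$. As $K$ has finite center, we may assume that $z$ commutes with $c$. Since $v$ is the only vertex fixed by $z$, we get $C_G(z)=\langle K,c\rangle$. This group has virtually cyclic center. Also $z$ is not flat, being hyperbolic in the splitting along another curve. So $z$ is irreducible. The groups $K_z$ and $K$ contain the same reflections, hence are equal.

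(2) The essential curves fill $O$. So every non-peripheral element of $G_v$, and every element hyperbolic in the star, is hyperbolic in one of the splittings. Thus each element of the subgroup fixes a non-central vertex. Segments through a central vertex have low stabilizers, so the chain condition shows that the subgroup is elliptic. Finally, a subgroup of $G_v$ consisting of peripheral elements lies in a peripheral subgroup.
\end{proof}

\subsection{A JSJ decomposition}
A \emph{good refinement} of $U$ is a tree $\Lambda$ obtained by splitting the vertex groups of $U$, together with an invariant set of pairwise non-adjacent surface vertices. We require that old edges avoid the surface vertices, and that each new edge avoiding them is reduced and carries a group $C_G(z)$ with $z$ of type $\ty$. Its \emph{complexity} is the number of curves in a pants decomposition of its orbifolds. This is bounded, by Lemma \ref{curves}(1) and the bound on reduced edges.

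\begin{prop}\label{jsj}
There is a good refinement $\Lambda=\Lambda_\ty$ whose non-surface vertex groups are elliptic in all $\ty$-trees.
\end{prop}

\begin{proof}
Choose $\Lambda$ of maximal complexity, and then maximizing the total weight of the new edges avoiding surface vertices. A group elliptic in all one-edge collapses of a tree is elliptic in that tree. So let $\Delta$ be a $\ty$-tree with one orbit of edges. By Lemma \ref{U} we may assume that these have groups $G_\delta=C_G(z_\delta)$. In the non-flat case write $K_\delta=K_{z_\delta}$.

\smallskip\noindent\emph{Step 1: the edge groups of $\Lambda$ are elliptic in $\Delta$.} Call an edge $e$ \emph{hyperbolic} if $G_e$ is not elliptic, and suppose that there is one. By Lemma \ref{elliptic}, $\ty$ is not flat, and $G_e$ is an extension of $\Z$ by a group $K_e$ in the class $\ty$. The group $G_e$ translates a line $L_e\subseteq\Delta$, which $K_e$ fixes pointwise. For $\delta\subseteq L_e$ we have $K_e=K_\delta$ by Lemma \ref{types}(2). Let $H$ be the vertex group of $U$ from whose splitting $e$ comes.

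The group $H$ is not elliptic in the one-edge splitting $\Lambda_e$ defined by $e$. This is clear if $e$ is reduced. Otherwise $e$ corresponds to a boundary component of an orbifold $O$. If $H$ were elliptic, the part of its splitting beyond $e$ would have group $G_e$, and the old edges attached there would have groups in $K_e$. An essential arc of $O$ with both ends on this boundary would then give a low tree contradicting Lemma \ref{U}.

We build a simply connected $H$-complex $\mathcal Y$ over the splitting of $H$.
\begin{itemize}
\item Over a non-surface vertex $w$, put a copy $\Delta_w$ of $\Delta$.
\item Over a surface vertex, put the universal cover $\widetilde O$, collapsing to a point each boundary line whose stabilizer is elliptic in $\Delta$.
\item Over a hyperbolic edge $e$, put a strip $[0,1]\times L_e$, glued along $L_e\subseteq\Delta_w$ or along a boundary line.
\item Over any other edge, put a segment joining points fixed by its group.
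\end{itemize}
The projection from the strips to $\Delta$ extends equivariantly over the surfaces, transversely to the midpoints of edges. Let $F$ be a component of the preimage of the midpoint of $\delta$, in the union of the strips and surfaces, which meets a strip. It is a graph with vertices in the trees $\Delta_w$. Each of its edges either crosses one strip, or crosses two strips and joins two different boundary lines of some $\widetilde O$. So $F$ immerses in $\Lambda$ and is a tree.

The tree $F$ has no leaf. Indeed, a leaf is an edge of some $\Delta_w$ lying in exactly one strip, say the strip over $e$. Collapse the orbit of the corresponding square through this free edge. The complex stays simply connected, and the midline of the strip breaks into segments with stabilizer $K_e$. The tree dual to their translates extends to a low $G$-tree which maps to $\Lambda_e$. By Lemma \ref{U}, $H$ is elliptic in $\Lambda_e$, a contradiction.

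The stabilizer of $F$ modulo $K_\delta$ is a subgroup of $G_\delta/K_\delta\simeq\Z$, and it has finitely many orbits of edges. So the leafless tree $F$ is a line, on which this group acts by translations. Hence each edge of $\Delta_w$ lying in a strip lies in exactly two strips.

Take the union of the strips and the spaces $\widetilde O$, and delete the vertices of the $\Delta_w$, the cone points and the collapsed lines. What remains is a surface. On each component a fiber $K$ acts trivially. The stabilizer modulo $K$ acts freely, with quotient a punctured surface of finite type. Since $\mathcal Y$ is simply connected, each component becomes simply connected when its ends are filled in. For the same reason, the incidence graph between these components and the components of the rest of $\mathcal Y$ is a tree. In this $H$-tree the stabilizers of the surface components are extensions of orbifold groups by $K$. An end with stabilizer $K$ gives a low splitting, which is trivial for $H$ by Lemma \ref{U}, so we may discard such ends.

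The midline of the strip over $e$ is an essential curve, since peripheral groups are elliptic in $\Delta$. The orbifold containing it is planar, as above. It is not Euclidean, for otherwise a power of a generator of $G_e/K_e$ would centralize $z_\delta$ and so fix $\delta$. We thus obtain a good refinement of $U$. Its orbifolds contain the old pants curves, still essential and pairwise non-parallel, together with a new curve. This contradicts the maximality of the complexity.

\smallskip\noindent\emph{Step 2.} Suppose that a non-surface vertex group $G_w$ is not elliptic in $\Delta$. By Step 1, we can refine $w$ by an edge with group $X=G_w\cap G_\delta$. Put $Z=K_\delta$ if $\ty$ is not flat and $X\le K_\delta$. Put $Z=G_\delta$ otherwise. By Lemma \ref{elliptic}, $Z$ is elliptic in every $\ty$-tree in which $G_w$ is elliptic. By Lemma \ref{curves}, $Z$ therefore fixes a non-surface vertex of $\Lambda$. So $X$ is the intersection of $Z$ with the stabilizer of a segment between non-surface vertices. Distinct peripheral subgroups intersect in the fiber, so $X$ is a $\ty$-group. If $X$ is low, this contradicts Lemma \ref{U}. If not, the refinement increases the weight.
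\end{proof}

\section{Tame sets of automorphisms}

\begin{lemma}\label{planar}
Let $v$ be a surface vertex and let $G_1,\dots,G_n$ be the groups at the leaves of the quotient of its star. An endomorphism $\varphi$ of $G$ which is inner on each $G_i$ is an automorphism.
\end{lemma}

\begin{proof}
Let $w_i$ be the vertex of the star with group $G_i$, and let $\varphi=\ad(g_i)$ on $G_i$. Let $B_i=G_v\cap G_i$, and let $b_i$ generate $B_i/K$, with order $n_i\in\{2,3,\dots,\infty\}$. No fiber contains a conjugate of $B_i$. So $g_iw_i$ is the only non-central vertex fixed by $\varphi(B_i)$.

The group $\pi_1O$ acts through $\varphi$ on the subtree fixed by $\varphi(K)$. Map $\widetilde O$ equivariantly to this subtree, sending a neighborhood of the $i$-th puncture to $g_iw_i$. The midpoints of edges pull back to disjoint curves on $O$. Let $D$ be an innermost disc bounded by an essential curve of this system, or $D=O$ if there is none. Let $I$ be the set of punctures in $D$. Every other curve in $D$ encloses at most one puncture, so $\pi_1D$ fixes a vertex $x$. As $|I|\ge2$, this vertex is central, it is adjacent to $g_iw_i$ for $i\in I$, and its fiber is $\varphi(K)$.

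We obtain a morphism $\pi_1D\to\pi_1O$. For $i\in I$ it sends $b_i$ to a conjugate of some $b_i^{a_i}\neq1$. If $D\neq O$, it sends $\partial D$ into a conjugate of some $\langle b_j\rangle$. Let $d$ be the degree of the corresponding map. Kneser's inequality, applied in finite surface covers, gives $|d|\,|\chi(O)|\le|\chi(D)|\le|\chi(O)|$. Counting preimages of punctures gives $d\equiv a_i\pmod{n_i}$ for $i\in I\setminus\{j\}$, so $d\ne0$. If $D\neq O$, there is a puncture $l\notin I\cup\{j\}$. Then $d\equiv0\pmod{n_l}$, where congruence modulo $\infty$ means equality, and this is impossible.

So $D=O$ and $d=\pm1$. Hence $\varphi(G_v)=G_x$. The image of $\varphi$ also contains the stabilizers of the neighbors $g_iw_i$ of $x$. So $\varphi$ is onto, and $G$ is Hopfian.
\end{proof}

\begin{de}
A set $\cA\subseteq\Aut(G)$ is \emph{tame} if $h\circ a$ is an elementary embedding of $G$ whenever $h\colon G\to W^*$ is one and $a\in\cA^*$.
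\end{de}

Finite sets are tame, and so are subsets and finite products of tame sets.

\begin{lemma}\label{tame}
The following sets are tame:
\begin{enumerate}[(1)]
\item the endomorphisms considered in Lemma \ref{planar};
\item the endomorphisms inner on $A$ and on $B$, where $G=A\ast_{C_G(z)}B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2), such an endomorphism is, up to conjugation, a Dehn twist by a central element of $C_G(z)$. So both sets consist of automorphisms. By equational Noetherianity, there is a positive existential formula $\chi$ such that $G\models\chi(\bar r,\bar y)$ if and only if $\bar y$ is the image of $\bar r=(r_1,\dots,r_k)$ under a member of the set. For each formula $\psi$ true of $\bar r$, we thus have $G\models\forall\bar y\,(\chi(\bar r,\bar y)\to\psi(\bar y))$. This transfers to $h(\bar r)$ in $W^*$. Since morphisms preserve $\chi$, we also have $\chi(h(\bar r),ha(\bar r))$.
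\end{proof}

Say that an automorphism is \emph{$G_0$-inner} on $X$ if it agrees on $X$ with $\ad(g)$ for some $g\in G_0$. We define four groups of automorphisms of $G$:
\begin{itemize}
\item $\cL_\ty$: those that are $G_0$-inner on each subgroup elliptic in all low trees of type $\ty$, or equivalently on each vertex group of $U_\ty$;
\item $\cM_\ty$: those that are $G_0$-inner on each subgroup elliptic in all $\ty$-trees;
\item $\cN_\ty$: those that are $G_0$-inner on each non-surface vertex group of $\Lambda_\ty$;
\item $\Gamma$: those preserving the set of reflections and the type of each irreducible element.
\end{itemize}
By Proposition \ref{jsj}, $\cL_\ty\le\cM_\ty\le\cN_\ty$. An automorphism that is $G_0$-inner on subgroups generating $G$ acts trivially on $G/G_0$, so it is also $G_0$-inner on their conjugates.

\begin{prop}\label{decomposition}
The groups $\cL_\ty$ and $\cM_\ty$ are normal subgroups of $\Gamma$. There is a tame set $\cA\subseteq\Gamma$ containing the identity such that $\cA\cM_\ty\subseteq\cA\cL_\ty$ for every type $\ty$.
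\end{prop}

\begin{proof}
We first check that $\cN_\ty\le\Gamma$. An element $\gamma\in\cN_\ty$ is inner on finite subgroups, so it preserves reflections. Let $z$ be irreducible of any type. If $z$ fixes a non-surface vertex, then $\gamma(z)$ is conjugate to $z$. Otherwise $z$ is hyperbolic in $\Lambda_\ty$ or in its refinement along a curve, and so $z$ is not flat. The reflections of $K_z$ then fix the axis of $z$, so they lie in a single non-surface vertex group. Since they determine $K_z$, the group $K_{\gamma(z)}$ is conjugate to $K_z$. Normality follows, because $\Gamma$ permutes the $\ty$-trees and the low trees of type $\ty$.

Now let $\gamma\in\cN_\ty$ and let $v$ be a surface vertex. Lift the tree $\Lambda_\ty/G$ to a fundamental domain containing $v$. On each neighboring vertex group, $\gamma=\ad(g_i)$ with $g_i\in G_0$. Define $a$ to be $\gamma$ on $G_v$, and $\ad(g_i)$ on the whole $i$-th branch at $v$. Then $a$ belongs to $\cN_\ty$ and to the tame set of Lemma \ref{tame}(1). Moreover $a^{-1}\gamma$ is the identity on $G_v$ and its neighbors. So it is $G_0$-inner on the non-surface vertex groups of the tree obtained by collapsing the edges at $v$.

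Repeat this for all surface vertices, and then for the remaining new edges, using Lemma \ref{tame}(2). We end with the tree $U_\ty$. Thus $\cN_\ty=\cA_\ty\cL_\ty$ for a tame set $\cA_\ty\subseteq\cN_\ty$ containing the identity.

Let $\cA$ be the product of the sets $\cA_\ty$ in a fixed order. Write $a\in\cA$ as $b\,a_\ty c$ with $a_\ty\in\cA_\ty$, and let $\gamma\in\cM_\ty$. Then $a_\ty(c\gamma c^{-1})\in\cN_\ty$ can be written $a'_\ty\ell$ with $a'_\ty\in\cA_\ty$ and $\ell\in\cL_\ty$. So $a\gamma=(b\,a_\ty'c)(c^{-1}\ell c)\in\cA\cL_\ty$.
\end{proof}

\section{Coxeter quotients}

\begin{de}
A \emph{Coxeter quotient} is a Coxeter system $(V,S_V)$ with an internally surjective morphism $q\colon G\to V^*$ sending each $r_i$ to a reflection. Its \emph{size} is $\sum_id(1,q(r_i))\in\mathbb N^*$. It is \emph{over} $h\colon G\to W^*$ if $h=\pi\circ q$ for some $\pi$ given by a sequence of morphisms $V\to W$ that are injective on all subgroups with property (FA). A quotient $q'$ \emph{dominates} $q$ if $q$ factors internally through $q'$.
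\end{de}

We only consider quotients over admissible embeddings $h$. Then $q$ is injective. By Fact \ref{refl}, both $q$ and $\pi$ send reflections to reflections, and $V$ has rank at most $k$. The map $\pi$ is injective on flats and on finite subgroups. So the labels of $V$ are bounded, and only finitely many systems $(V,S_V)$ occur. At least one occurs, namely the internal image of $h$. We choose $m$ suitable for all of them.

Coxeter groups are Hopfian. So among those that occur we can choose one, $V_{\max}$, which is not a proper quotient of any other. Call a quotient \emph{maximal} if $V\simeq V_{\max}$. \emph{If a quotient over an admissible embedding dominates a maximal one, the map between them is an isomorphism.} We fix an admissible $h_0$ with a maximal quotient over it, and we put
\[\cO=\{\text{maximal quotients over }h_0\circ a\text{ for some }a\in\cA^*\}.\]
This set is internal and non-empty. The embeddings $h_0\circ a$ are admissible, since $\cA$ is tame.

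\subsection{Bending}
Let $G$ be a rooted tree of groups and let $f$ be a morphism from $G$. For each edge $e$, choose a parameter commuting with $f(G_e)$. Let $t_w$ be the product of the parameters along the path from the root to $w$. \emph{Bending} $f$ means replacing it by $\ad(t_w)\circ f$ on each $G_w$.

Let $q$ be a Coxeter quotient over $h$. Suppose that $q(G_e)$ lies in a parabolic subgroup $Q_e=g_eV^*_{J_e}g_e^{-1}$ for each edge $e$. Form a Coxeter group $\widehat V$ by adding, for each $e$, two generators $x_e,y_e$ that commute with $J_e$ and satisfy no further relation. Put $\tau_e=g_ex_ey_eg_e^{-1}$. The group generated by $V^*$ and the $\tau_e$ is the multiple HNN extension of $V^*$ in which $\tau_e$ centralizes $Q_e$.

\emph{Generic bending} is bending with parameters $\tau_ez_e$, for any chosen $z_e\in V^*$ centralizing $Q_e$. By Fact \ref{refl}, the internal image of the resulting map $\hat q$ is a Coxeter group. The retraction $\tau_e\mapsto z_e^{-1}$ takes $\hat q$ to $q$. Subgroups with (FA) of the HNN extension are conjugate into $V$. So \emph{$\hat q$ is a Coxeter quotient over $h$ dominating $q$}. In particular, if $q\in\cO$ then $\hat q\in\cO$.

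\subsection{Visible components}
Let $q$ be over an admissible $h=\pi q$, and identify $G$ with $h(G)$. A component $y$ of $q(g)$ is \emph{visible} if $\pi(y)$ has infinite order. Then every element of infinite order in $\Pc(y)$ commuting with $y$ has the same parabolic closure, and has an image of infinite order. Indeed, either it is commensurable with $y$, or $\Pc(y)$ is a flat.

\begin{lemma}\label{visible}\
\begin{enumerate}[(1)]
\item If $z\in G$ is irreducible, then $q(z)$ has exactly one visible component $y$, and $\pi(y)^m=z^m$. The group $\Pc(y)$ is a flat if and only if $z$ is flat. In that case $q(G\cap P_z)\le\Pc(y)$ and $\pi(\Pc(y))\le P_z$.
\item If $y$ is a visible component of $q(g)$, then $z=\pi(y)^{m^2}$ is an irreducible element of $G$ and a component of $g^{m^2}$. Moreover $y^{m^2}$ is the visible component of $q(z)$.
\item In (1), $C_G(z)=q^{-1}(C(y^m))$. If $x\in C_G(z)$ has a coordinate of finite order in $P_z$, then $q(x)$ has a coordinate of finite order in $\Pc(y)$.
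\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{elem}(4) and Fact \ref{par}(5), $q$ maps $G\cap P_z$ into a flat if $z$ is flat. Likewise $\pi$ maps flats into flats. This gives the assertions about flats.

Let $z$ be non-flat, and write $q(z)=yy'$ with $y$ a component. The elements $u=\pi(y)$ and $u'=\pi(y')$ lie in commuting reflection subgroups, and $uu'=z$. Both lie in $C_{P_z}(z)\times P_z^\perp$, and their second coordinates are inverse to each other up to torsion. By Lemma \ref{commuting}, the second coordinates have finite order, and so does one of the first coordinates. Hence $u^m$ is $1$ or $z^m$. So exactly one component is visible.

(2) Let $z_1,\dots,z_r\in G_0$ be the components of $g^m$. Each $q(z_j)$ commutes with $y$; let $y_j$ be its coordinate in $\Pc(y)$. If $y_j$ has infinite order, it is the visible component of $q(z_j)$. By (1), this cannot happen for two indices, as the groups $P_{z_j}$ are distinct. So $y^{m^2}=y_j^m$ for one $j$, and $z=z_j^m$.

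(3) The equality follows from (1) and uniqueness of roots. If the coordinate of $q(x)$ had infinite order, it would be a visible component. By (1) and (2), $x$ would then have a component in $P_z$.
\end{proof}

\begin{lemma}\label{low}
Let $q$ be a maximal quotient over an admissible $h$, and let $\ell\in\cL_\ty^*$. Then $q$ is also over $h\circ\ell$.
\end{lemma}

\begin{proof}
Up to conjugation, $h\ell$ is obtained by bending $h$ along $U_\ty$ with parameters in $W_0^*$. Let $X=G\cap Q$ be an edge group, with $Q$ definable and parabolic, and put $Q'=\Pc(q(X))$. We claim that $\pi(Q')$ commutes with $C(X)\cap W_0^*$.

Let $g\in C_G(X)$ and let $z$ be a component of $g^m$. It centralizes $X$, hence $Q$. So $Q$ projects to a parabolic subgroup of $P_z$ centralizing $z$, which must be finite. Let $y$ be the visible component of $q(z)$. By Lemma \ref{visible}(3), $q(X)$ has finite projection to $\Pc(y)$. So $Q'\le F\times\Pc(y)^\perp$ for a finite parabolic subgroup $F$ normalized by $y$. A power of $y$ therefore centralizes $Q'$, and $z$ centralizes $\pi(Q')$.

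Thus $\pi(Q')$ commutes with $g^m$ for all $g\in C_G(X)$. The centralizer of these elements is that of finitely many of them. As $G$ is an elementary subgroup, it also centralizes $g^m$ for all $g\in C(X)=C(Q)$. Uniqueness of roots gives the claim.

Now bend $q$ generically along $U_\ty$, using the groups $Q'$ and $z_e=1$. By the claim, $\pi$ extends to the HNN extension so as to send the $\tau_e$ to the given parameters. So $\hat q$ is over $h\ell$. By maximality, $\hat q$ is isomorphic to $q$.
\end{proof}

\begin{co}\label{closure}
Let $a\in\cA^*$, and let each of $\gamma_1,\dots,\gamma_r$ lie in the ultrapower of a tame subset of some $\cM_\ty$. Every maximal quotient over $h_0a\gamma_1\cdots\gamma_r$ belongs to $\cO$.
\end{co}

\begin{proof}
By tameness this embedding is admissible. By Proposition \ref{decomposition} it equals $(h_0a'\gamma_2\cdots\gamma_r)\circ\ell$, with $a'\in\cA^*$ and $\ell\in\cL^*_\ty$. Apply Lemma \ref{low} to $\ell^{-1}$, and use induction on $r$.
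\end{proof}

\section{A key proposition}

\begin{prop}\label{key}
An element $q$ of $\cO$ of minimal size has standard size.
\end{prop}

The minimum exists because $\cO$ is internal. Throughout this section we assume that the size $\lambda$ of $q\colon G\to V^*$ is non-standard, and we look for a smaller element of $\cO$. We fix $\pi$ with $\pi q=h_0a$, and we identify $G$ with its image under $h_0a$. We write $o(\lambda)$ for a quantity whose ratio to $\lambda$ is infinitesimal, and we say that chambers at distance $o(\lambda)$ are \emph{near} each other. For an internal set of walls $A$, let $\mu(A)$ be the standard part of $|A|/\lambda$. The subgroup $V_0$ is chosen as $W_0$ was.

\subsection{Pieces}
Let $\Omega$ be the set of chambers $x$ such that $\cW(1,x)$ lies in a finite union of sets $\cW(1,q(g))$. It is $G$-invariant and contains the geodesics between its points. Choose a parabolic subgroup $P$ \emph{of minimal rank} such that $\mu(P\cap\cW(x,y))>0$ for some $x,y\in\Omega$. It is infinite and irreducible. Any subset of $P\cap\cW(x,y)$ of positive measure has parabolic closure $P$. Such a subset also contains a chain of positive measure, obtained by intersecting it with a $V_0^*$-orbit.

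The $G$-conjugates of $P$ are the \emph{pieces}. For a piece $P'$, put $d_{P'}(x,y)=\mu(P'\cap\cW(x,y))$, and let $Y_{P'}$ be the associated metric quotient of $\Omega$. Say that $P'$ is \emph{active} for $(x,y)$ if $d_{P'}(x,y)>0$. Distinct pieces intersect in a smaller parabolic subgroup, so $\sum_{P'}d_{P'}(x,y)$ is finite. Let $R_{P'}$ be the residue stabilized by $N(P')$. It is the product of the set of chambers of $P'$ and the set of chambers of $P'^\perp$. Projection to the first factor represents the points of $Y_{P'}$ by chambers of $P'$.

\begin{lemma}\label{pieces}\
\begin{enumerate}[(1)]
\item If $u$ is on a geodesic from $x$ to $y$, and $P'$ is active for $(x,u)$ and for $(u,y)$, then $u$ is near $R_{P'}$.
\item Let $P'\neq P''$ be pieces. All points of $\Omega$ near $R_{P''}$ have the same image $\rho'$ in $Y_{P'}$. Define $\rho''\in Y_{P''}$ symmetrically. Then each $x\in\Omega$ maps to $\rho'$ or to $\rho''$.
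\end{enumerate}
\end{lemma}

\begin{proof}
(1) A wall separating $u$ from $R_{P'}$ is not in $N(P')$, and it misses $[x,u]$ or $[u,y]$. If it misses $[u,y]$, it crosses all walls of $P'\cap\cW(u,y)$, since these cut $R_{P'}$. If $u$ were not near $R_{P'}$, we would find a long chain of such walls. By Fact \ref{grid}, one of them would lie in $P'$ or $P'^\perp$, a contradiction.

(2) All but $o(\lambda)$ of the walls between two points near $R_{P''}$ lie in $N(P'')$. By Fact \ref{par}(3), $P'\cap N(P'')$ is a proper parabolic subgroup of $P'$, so it carries no measure. This defines $\rho'$. Suppose that $x$ maps to neither point, and join it by a geodesic to a point $w$ near $R_{P'}$. By (1), this geodesic contains a point $u$ near $R_{P''}$ with $d_{P''}(u,w)>0$. Then $P'$ is active for $(x,u)$, so $[x,u]$ contains a point $u'$ near $R_{P'}$. Now $0=d_{P''}(u',w)\ge d_{P''}(u,w)$, which is absurd.
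\end{proof}

Consequently a geodesic from $x$ to $y$ meets the active pieces one after the other, with $P'$ before $P''$ exactly when $x$ maps to $\rho''$. Also, at most one piece separates all three points of a given triple.

The group $q^{-1}(N(P))$ acts on $Y=Y_P$ through its projection $\Sigma_P\le P$.

\begin{lemma}\label{arcs}
Suppose that $P$ is not a flat. Then $Y$ is an $\R$-tree. Let $1\neq\sigma\in\Sigma_P\cap V_0^*$.
\begin{enumerate}[(1)]
\item If $\sigma$ is hyperbolic in $Y$ or fixes an arc, then $\Pc(\sigma)=P$.
\item If $\sigma$ fixes distinct points represented by chambers $c,c'$, then $\sigma^nc$ is near $c'$ for some $n\in\Z^*$. The fixed set of $\sigma$ is then an interval, on which its centralizer acts by translations.
\item The stabilizer of an arc fixed by $\sigma$ centralizes $\sigma$ and fixes this whole interval.
\end{enumerate}
In particular, stabilizers of tripods and of unstable arcs are finite of bounded order.
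\end{lemma}

\begin{proof}
By Fact \ref{grid}, two sets of walls of $P$ of positive measure cannot cross each other completely. This gives the four-point condition for the geodesic space $Y$.

The walls of $P$ form boundedly many orbits under $P\cap V_0^*$. Each orbit is dual to a tree $T_i$, and the distance between chambers of $P$ is the sum of their distances $d_i$ in these trees. Let $\ell_i$ be the translation length of $\sigma$ in $T_i$. Some $\ell_i$ is positive, and the walls on an axis of $\sigma$ belong to $\Pc(\sigma)$. If $\sigma$ is hyperbolic in $Y$, a set of these walls has positive measure, so $\Pc(\sigma)=P$.

Let $c,c'$ be as in (2), and suppose that $d_i(c,c')$ is not $o(\lambda)$. If $\ell_i=0$, then $\sigma$ preserves all but $o(\lambda)$ of the half-spaces of $T_i$ between $c$ and $c'$. Their walls cross all walls on an axis of $\sigma$, contradicting Fact \ref{grid}. So $\ell_i>0$, and most of $[c,c']$ lies on the axis in $T_i$. This proves (1).

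When $\ell_i>0$, let $b_i(x)$ be the position of the projection of $x$ to the axis in $T_i$, divided by $\ell_i$, so that $b_i(\sigma x)=b_i(x)+1$. We claim that the oscillation of $b_i-b_j$ is bounded by a standard constant. Suppose that it takes two distant values at $x$ and $x'$. The $\sigma$-orbits of $x$ and $x'$ then show that long chains $\{\sigma^sH\}$ and $\{\sigma^sH'\}$, taken from the two axes, cross completely. The groups $\Pc(H,\dots,\sigma^sH)$ stabilize after boundedly many steps at an infinite irreducible parabolic subgroup normalized by $\sigma$. By Fact \ref{par}(3) it is $P$. This contradicts Fact \ref{grid} and proves the claim.

Take $n$ to be the integer nearest to $b_j(c')-b_j(c)$. The chambers $c,c'$ are near the axis or fixed set of $\sigma$ in each $T_i$, and $\ell_i=o(\lambda)$. So $\sigma^nc$ is near $c'$. Moreover $d(c,\sigma^nc)=|n|\sum_i\ell_i+o(\lambda)$, and (2) follows.

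Two elements of $\Sigma_P\cap V_0^*$ fixing the arc translate most of $[c,c']$ in some $T_i$. Their commutator is elliptic in this tree, so it is trivial by the second paragraph. Hence any $\tau$ fixing the arc conjugates $\sigma$ into the cyclic group $C_P(\sigma)\cap V_0^*$, that is, to $\sigma^{\pm1}$. The negative sign would reverse the interval. This proves (3).
\end{proof}

\subsection{Charts and the length estimate}
Let $\widetilde G$ be defined by finitely many relations of $G$, including the $r_j^2$, chosen so that every representation of $\widetilde G$ in $\mathrm{GL}_k(\R)$ factors through $G$. Generic bending along a splitting of $\widetilde G$ then also gives Coxeter quotients of $G$.

A \emph{chart} is a bipartite tree acted on by $G$ or $\widetilde G$. It has one orbit of \emph{central} vertices and is spanned by the orbit of a non-central vertex $x_0$. Each central vertex $c$ is equivariantly assigned a piece $P_c$, and each edge $(c,x)$ a point of $Y_{P_c}$. We require the following for the path $x_0,c_1,x_1,\dots,c_l,x_l=r_jx_0$, for every $j$. The $P_{c_i}$ are distinct pieces active for $(1,q(r_j))$, listed in the order in which they are met. The edges $(c_i,x_{i-1})$ and $(c_i,x_i)$ are assigned the images of $1$ and $q(r_j)$ respectively.

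The quotient of a chart is a star. Let $N$ be the central group, with piece $P$. Let $G_i$ be the leaf groups and $N_i$ the edge groups. For $n\in N$ write $q(n)=\bar n\,n^\perp\in P\times P^\perp$. Let $\Sigma$ and $H_i$ be the images of $N$ and $N_i$ in $P$. Then $\Sigma$ is finitely generated relative to the $H_i$. Let $p_i$ be a chamber of $P$ representing the point assigned to the $i$-th edge. Translating each $c_i$ above to the center gives a finite list of \emph{turns} $(\sigma p_i,\sigma'p_j)$ with $\sigma,\sigma'\in\Sigma$. Their total length is not $o(\lambda)$.

We will only bend generically along groups $F\times P^\perp$ with $F\le P$ finite and parabolic. Then $P$ and the new generators span a parabolic subgroup $\widehat P$ of $\widehat V^*$ commuting with $P^\perp$. A \emph{modification} of $q$ is a morphism $q'$ to $\widehat V^*$, sending the $r_j$ to reflections, of the form
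\[q'(n)=\theta(\bar n)\,n^\perp\ \text{ on }N,\qquad q'=\ad(t_i)\circ q\ \text{ on }G_i,\]
where $\theta\colon\Sigma\to\widehat P$ is a morphism and $t_i\in\widehat P$. Let $V'$ be its internal image, and let $d'(x,y)$ count the walls of $V'$ in $\cW(x,y)$.

\begin{lemma}\label{length}
There is a standard $\eps>0$, depending only on the chart, with the following property. If $d'(\theta(\sigma)t_ip_i,\theta(\sigma')t_jp_j)\le\eps\lambda$ for every turn, then $q'$ has size less than $\lambda$ for some Coxeter generating set of $V'$.
\end{lemma}

\begin{proof}
For a non-central vertex $x=gx^{(i)}$, where $x^{(i)}$ is the vertex with group $G_i$, put $T_x=q'(g)t_iq(g)^{-1}$. Take a geodesic from $1$ to $q(r_j)$. For each $c_i$, choose points $a_i,b_i$ on it, with $P_{c_i}$-measure $\eps$ before $a_i$ and $\eps$ after $b_i$. They are near $R_{P_{c_i}}$ by Lemma \ref{pieces}. Consider the sequence
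\[T_{x_0},\ T_{x_0}a_1,\ T_{x_1}b_1,\ T_{x_1}a_2,\ \dots,\ T_{x_l}b_l,\ T_{x_l}q(r_j)=q'(r_j)T_{x_0}.\]
The steps from $b_i$ to $a_{i+1}$, and the first and last steps, are translates of segments of the geodesic. For the step from $a_i$ to $b_i$, translate $c_i$ to the center. The $P^\perp$-coordinate is unchanged. The $P$-coordinate had the length of a turn minus $2\eps\lambda$, and it is replaced by a segment of $d'$-length at most $3\eps\lambda$, up to $o(\lambda)$. For small $\eps$ we get $\sum_jd'(T_{x_0},q'(r_j)T_{x_0})<\lambda$. Now apply Fact \ref{refl}.
\end{proof}

If a finite subgroup of $P$ moves a chamber $c$ by at most $D$, it fixes a point of the Davis complex at distance $O(D+1)$ from $c$. Its parabolic closure $F$ is then standard with respect to a chamber at distance $O(D+1)$ from $c$. By Fact \ref{par}(2), any two chambers for which $F$ is standard can be brought a bounded distance apart by an element of $C_P(F)$.

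\begin{lemma}\label{finiteedges}
There is no chart in which the $H_i$ are finite and the internal group $P_1$ generated by $\Sigma$ and the $\Pc(H_i)$ has only $o(\lambda)$ walls separating the ends of each turn. In particular there is no chart with $\Sigma$ finite.
\end{lemma}

\begin{proof}
Bend generically along the groups $Q_i=\Pc(H_i)\times P^\perp$, choosing the chambers $g_e$ near the $p_i$. This is a modification $q'\in\cO$ with $\theta=\mathrm{id}$ and $t_i=\tau_i$, and $\tau_ip_i$ is near $p_i$. Its image lies in the amalgam of $P_1\times P^\perp$ with the groups $\tau_iV^*\tau_i^{-1}$ along the $Q_i$. By normal forms, $V'\cap P\le P_1$. So Lemma \ref{length} contradicts minimality. If $\Sigma$ is finite, then $P_1\le\Pc(\Sigma)$ is finite.
\end{proof}

\begin{lemma}\label{chart}
There is a chart for $G$ in which $N=q^{-1}(N(P))$, and $N_i$ is the full stabilizer in $N$ of the point of $Y$ represented by $p_i$.
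\end{lemma}

\begin{proof}
We first show that only finitely many pieces are active for each pair $(1,q(r_j))$. Suppose not. Triangulate a presentation complex of $\widetilde G$, and consider the pairs $(e,P')$, where $e$ is an edge of its universal cover and $P'$ is active for the endpoints of $e$. Each pair has a positive length, and only finitely many orbits of pairs have length above any given positive number.

In each triangle, at most one piece separates all three vertices. Any other piece is active for no side, or for exactly two sides with the same length. So every sufficiently short pair extends to a track of constant length, with compact image in the quotient. By Lemma \ref{pieces}(2), these tracks are disjoint if they are drawn in the order in which the pieces are met. We obtain infinitely many disjoint tracks in a finite complex, each crossing an edge $r_j$. Two of them are two-sided and parallel \cite{Dun}.

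Parallel lifts of these tracks belong to distinct pieces $P',P''$ and have the same stabilizer $C$. This group normalizes both pieces and fixes two distinct points of $Y_{P'}$. If its projection to $P'$ were infinite, it would contain an element with parabolic closure $P'$, by Lemma \ref{arcs} or because $P'$ is a flat. This would give $P'\le N(P'')$, which is impossible. So the subdivided tree dual to one of the tracks is a chart for $\widetilde G$ with $\Sigma$ finite. This contradicts Lemma \ref{finiteedges}.

Now form a bipartite graph. Its central vertices are the pieces. Its other vertices are the points of $\Omega$, two of them being identified if no piece is active for them. Join $x$ to $P'$ if, in each $Y_{P''}$ with $P''\ne P'$, the point $x$ has the same image as the points near $R_{P'}$. Assign to this edge the image of $x$ in $Y_{P'}$.

By the finiteness just proved, each geodesic gives a path through its active pieces in order. Distinct neighbors of $P'$ have distinct images in $Y_{P'}$, while all neighbors of another piece have the same image. So the graph is a tree. The subtree spanned by the orbit of $1$ is the required chart.
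\end{proof}

We use this chart from now on.

\subsection{The flat case}
Suppose that $P$ is a flat of dimension $d$, and let $L$ be the group of translations in $\Sigma$. It is infinite by Lemma \ref{finiteedges}. Since $\pi$ is injective on $P$, Lemma \ref{visible} gives a flat $z\in G$ with $R=q(G\cap P_z)\le\Sigma$ and $\pi(P)\le P_z$. It also shows that $R$ contains the $m^2$-th powers of $L$. By Lemma \ref{elem}(4), $L\simeq\Z^d$ and the linear part of $R$ is irreducible. Using a reflection of $R$, we find in $L$ a multiple $\nu\alpha^\vee$ of a coroot, with $0<\nu\in\Z^*$. So $L$ is commensurable with $\nu\Theta$, where $\Theta\simeq\Z^d$ is the standard coroot lattice.

Suppose that $\nu$ is not $o(\lambda)$. Then the $H_i$ are finite. By averaging over $\Sigma/L$, the group $\Sigma$ preserves a coset of $\nu\Q\Theta$ in the Euclidean space of $P$. Each $H_i$ fixes a point of this coset. So $\Pc(H_i)$ fixes that point and preserves the coset. The translations of $P_1$ therefore lie in $\frac\nu n\Theta^*$ for a standard $n$. Hence boundedly many walls of $P_1$ separate the ends of a turn, contradicting Lemma \ref{finiteedges}.

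Suppose that $\nu=o(\lambda)$. By averaging, there is a chamber $c$ which every element of $\Sigma$ moves by $o(\lambda)$. The vector from $p_i$ to $c$ is near the subspace fixed by the linear part of $H_i$. This subspace is spanned by translations $q(z')$, where $z'\in G_0\cap P_z$ centralizes $N_i$. So some product $t_i$ of internal powers of these translations moves $p_i$ near $c$. This gives a modification with $\theta=\mathrm{id}$, to which Lemma \ref{length} applies.

This modification is $q$ composed with powers of the Dehn twists by the elements $z'$ along the edges of the star. Since $C_G(z')\le N$, each of them is also a twist along a splitting over $C_G(z')$. So its powers form a tame subset of $\cM_\ty$, where $\ty$ is the type of $z$. By Corollary \ref{closure} the modification lies in $\cO$, contradicting minimality.

\subsection{The tree case}
Suppose that $P$ is not a flat. We use two results on $\R$-trees. For the absence of mirrors, see \cite[Section 9]{BF} and \cite[Section 3]{RW}.

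\begin{fact}[{\cite[Theorem 5.1]{Gui}}]\label{rips}
Let a group, finitely generated relative to finitely many elliptic subgroups, act minimally and non-trivially on an $\R$-tree. Assume that stabilizers of tripods and of unstable arcs are finite of bounded order, and that the group has no relative splitting over a finite subgroup. Then the tree is a graph of actions, each of one of the following kinds:
\begin{itemize}
\item \emph{simplicial};
\item \emph{axial}: an action on a line, with dense orbits and finitely generated image;
\item \emph{Seifert}: modulo a finite kernel, it is dual to an arational measured foliation on a compact hyperbolic $2$-orbifold without mirrors.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[Section 5]{RS94}, \cite[Section 4]{RW}}]\label{short}
For a Seifert action and a point $y$ of its tree, there are automorphisms $\alpha_n$ of the group, inner on each peripheral subgroup, such that $d(y,\alpha_n(\sigma)y)\to0$ for every element $\sigma$.
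\end{fact}

By Linnell's accessibility theorem \cite{Lin}, $\Sigma$ splits over finite groups relative to the $H_i$, in such a way that no vertex group $\Sigma_u$ splits further. (To reduce to a finitely generated group, enlarge each $H_i$ to a finitely generated one.) Apply Fact \ref{rips} to each $\Sigma_u$ that is not elliptic in $Y$, and refine.

The resulting splitting of $\Sigma$ has \emph{dense} vertices $v$, carrying an axial or Seifert action on a subtree $Y_v$. It also has \emph{elliptic} vertices $w$, each with a point $y_w\in Y$ fixed by $\Sigma_w$. We add each $H_i$ as an elliptic leaf with the point $p_i$. We attach these leaves and the finite edges at elliptic vertices, adding points of the trees $Y_v$ as elliptic vertices when necessary. Each edge is then of one of three kinds.
\begin{enumerate}[(a)]
\item It joins two elliptic vertices and has finite group.
\item It joins two elliptic vertices $w,w'$ and has infinite group. If $y_w\neq y_{w'}$, this group is the full stabilizer of $[y_w,y_{w'}]$ in $\Sigma$. Indeed, an infinite arc stabilizer meeting $\Sigma_u$ in an infinite group lies in $\Sigma_u$, by Lemma \ref{arcs}(3).
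\item It joins a dense vertex $v$ to an elliptic vertex $w$ with $y_w\in Y_v$, and its group is the stabilizer of $y_w$ in $\Sigma_v$. At a Seifert vertex we may take these edge groups to be exactly the peripheral subgroups, since $\Sigma_u$ does not split over the finite kernel.
\end{enumerate}
Taking preimages in $N$, we refine the star into a tree of groups for $G$.

Choose a point $y_v\in Y_v$ for each dense vertex, and represent all the points $y_v,y_w$ by \emph{base chambers}. Choose a finite subset of each vertex group of $\Sigma$. These subsets should contain the letters needed to write the elements occurring in the turns, and all finite edge groups. For each edge of kind (c), they should also contain an element of its group acting non-trivially on $Y_v$, if there is one.

Given a standard $\eps>0$, we construct a modification in $\cO$ with two properties. Each of these finite subsets moves its base chamber by $O(\eps\lambda)$, and base chambers of adjacent vertices are at distance $O(\eps\lambda)$. The constants will not depend on $\eps$, so Lemma \ref{length} will give the final contradiction.

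We treat the vertices and edges one at a time. When part of the tree of groups is conjugated, its base chambers are carried along. Each move is applied where the current morphism is still a conjugate of $q$, so we describe it for $q$ itself.

\smallskip\noindent\emph{Step 1: dense vertices.} We choose $\alpha\in\Aut(\Sigma_v)$, and elements $s_e\in\Sigma_v$ with $\alpha=\ad(s_e)$ on each incident edge group. We replace $\bar x$ by $\alpha(\bar x)$ on $G_v$, and we conjugate the branch beyond $e$ by $s_e$. By the consequence of Fact \ref{refl}, the new image contains both coordinates of the images of $G_v$. So it contains $\Sigma_v$ and is still $V^*$.

We want the image under $\alpha$ of the finite subset to move $y_v$ by less than $\eps$, and we want $d(y_v,s_ey_w)<\eps$. The second condition follows from the first when $\Sigma_e$ acts non-trivially on $Y_v$, because $s_ey_w$ is then the only point of $Y_v$ fixed by $\alpha(\Sigma_e)$.

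\emph{Seifert vertices.} Let $\Sigma^1$ be any subgroup of finite index in $\Sigma_v$. We can find $\alpha$ by Fact \ref{short}, and we can require in addition that all $s_e$ and all $\alpha(\sigma)\sigma^{-1}$ lie in $\Sigma^1$. Indeed, the pairs $(\alpha,(s_e))$ form a group, in which these conditions hold on a subgroup of finite index. Infinitely many $\alpha_n$ lie in one coset, and we replace them by $\alpha_n\beta^{-1}$ for a fixed $\beta$.

Put $\Sigma^0=\Sigma_v\cap\pi^{-1}(W_0^*)$. If $\pi(\Sigma^0)=1$, take $\Sigma^1=\Sigma^0$; the move does not change $\pi q$. Otherwise, let $c\in\Sigma^0$ be hyperbolic in $Y$ with $\pi(c)\neq1$. Such an element exists because hyperbolic elements generate $\Sigma^0$. By Lemmas \ref{arcs}(1) and \ref{visible}, a power of $\pi(c)$ is a non-flat irreducible element $z\in G$, and $\bar z$ is a power of $c$. As $c$ fixes only the vertex $v$, Lemma \ref{visible}(3) shows that $C_G(z)\le G_v$ and that $K_z$ is the kernel of the action of $G_v$ on $Y_v$. So $v$ is a surface vertex of the type $\ty$ of $z$.

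By Lemma \ref{elem}(1), $\pi(c)\in C_G(z)$. Hence $\pi(\Sigma^0)\le G_v$, and we take $\Sigma^1=\Sigma^0\cap\pi^{-1}(G_0)$. The move then changes $\pi q$ by an endomorphism $\gamma$ of $G$ that is conjugation by $\pi(s_e)\in G_0$ on each branch. By Lemma \ref{planar}, $\gamma$ is an automorphism. By Lemma \ref{curves}, it belongs to $\cM_\ty$.

\emph{Axial vertices.} There is $\sigma\in\Sigma_v\cap V_0^*$ with $\Pc(\sigma)=P$ generating a normal subgroup of $\Sigma_v$. This follows from Lemma \ref{arcs}: take $\sigma$ in the kernel of the action if the kernel is infinite, and hyperbolic otherwise. So $\Sigma_v$ lies in an internal virtually cyclic group, and $L=\Sigma_v\cap V_0^*$ is abelian. The group $\Sigma_v$ acts on $L$ by the sign of its action on the line.

If $\pi(\sigma)$ had infinite order, Lemmas \ref{visible} and \ref{elem}(3) would show that $L$ has rank one. This contradicts the density of orbits. So $L'=L\cap\ker\pi$ has finite index in $\Sigma_v$.

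Take for $y_v$ the fixed point of an orientation-reversing element, if there is one, and use it as origin. Each $\sigma\in\Sigma_v$ then acts by $x\mapsto\pm x+b(\sigma)$, where $b(\sigma)$ lies in the dense group $T\simeq\Z^r$ of translations. Choose $M\geq1$ and a homomorphic lift $\iota\colon MT\to L'$. For $A\in\mathrm{GL}(T)$ congruent to $1$ modulo $2M$, put
\[\alpha(\sigma)=\iota\big((A-1)b(\sigma)\big)\,\sigma .\]
This is an automorphism, and on each point stabilizer it is conjugation by an element of $L'$. By Euclid's algorithm and the coset argument above, $A$ can make a basis of $T$ arbitrarily short. If $\Sigma_e$ acts trivially on the line, we may take any $s_e\in L'$, and density gives $d(y_v,s_ey_w)<\eps$. This move does not change $\pi q$.

\smallskip\noindent\emph{Step 2: edges of kind (b).} Suppose that $y_w\neq y_{w'}$, and let $1\neq\sigma\in\Sigma_e\cap V_0^*$. By Lemma \ref{arcs}, $\sigma$ centralizes $q(G_e)$, and bending along $e$ by a suitable $\sigma^n$ brings the two base chambers near each other. The new image contains the coordinate $\sigma$ of an element of $q(G_e)$, so it is still $V^*$. We are free to replace $\sigma$ by a standard power first.

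If $\pi(\sigma)$ has finite order, we may assume that it is trivial, and then $\pi q$ does not change. Otherwise, by Lemma \ref{visible}, we may assume that $z=\pi(\sigma)$ is an irreducible element of $G$ with $\bar z=\sigma$. Then $z\in G_e\le C_G(z)$. Conversely, let $x\in C_G(z)$. By Lemmas \ref{elem}(3) and \ref{visible}(3), $\bar x$ centralizes $\sigma$ and has a standard power in $\langle\sigma\rangle$. By Lemma \ref{arcs}(2), it fixes the arc. So $G_e=C_G(z)$, and the move composes $\pi q$ with the $n$-th power of the Dehn twist by $z$. The powers of this twist form a tame subset of $\cM_\ty$, where $\ty$ is the type of $z$.

After Steps 1 and 2 we have a modification $q'$ onto $V^*$, and $q'\in\cO$ by Corollary \ref{closure}.

\smallskip\noindent\emph{Step 3: edges of kind (a).} Let $F_e$ be the parabolic closure of the current image of $\Sigma_e$. This image moves the two adjacent base chambers by $O(\eps\lambda)$. So $F_e$ is standard for chambers $g_e,g'_e$ at distance $O(\eps\lambda)$ from them. Choose $z_e\in C_P(F_e)$ bringing $g'_e$ to a bounded distance from $g_e$. Bend $q'$ generically along these edges, using the groups $F_e\times P^\perp$, the chambers $g_e$ and the parameters $\tau_ez_e$. The result is a modification in $\cO$, and all adjacent base chambers are now at distance $O(\eps\lambda)$. This completes the proof of Proposition \ref{key}.\qed

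\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key}, some $q\in\cO$ has standard size. The elements $q(r_i)$ then lie in $V$, and they generate it. The map $q$ is injective, because an elementary embedding factors through it. So $G\simeq V$.
\end{proof}

The proof shows more: $G$ has a Coxeter generating set $S_G$ whose reflections are exactly the reflections of $W^*$ lying in $G$.

\begin{proof}[Proof of Theorem \ref{finite}]
The groups $G$ and $W$ have the same bound on the orders of finite subgroups, and the same number of conjugacy classes of maximal finite subgroups. The set $S_G$ is covered by its maximal spherical subsets, which generate pairwise non-conjugate maximal finite subgroups. So $|S_G|$ and the finite labels are bounded in terms of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $(W,S)$ be even. A maximal finite subgroup of $G$ is parabolic both in $G$ and in $W^*$, with the same reflections. Its irreducible factors are determined by these reflections, and each has order two or is dihedral with an even number of reflections. So $(G,S_G)$ is even.

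In an even system the generators represent the conjugacy classes of reflections bijectively. Moreover, $m(s,t)$ is the largest finite order of a product $s't'$, with $s'$ conjugate to $s$ and $t'$ conjugate to $t$, and it is $\infty$ if no such product has finite order. This follows from the retraction onto $\langle s,t\rangle$ and from the form of the finite parabolic subgroups. As $G$ is an elementary subgroup of $W^*$ with the same reflections, these data agree for $G$ and $W$. So the two Coxeter matrices coincide.
\end{proof}

\end{document}
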